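\documentclass[12pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{mathtools,amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Multiplier inequalities on the Lorentz scale]
{The Weights Satisfying a Multiplier Inequality for the Maximal and Fractional Maximal Operators between Lorentz Spaces}
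\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B25, 42B35, 46E30}

\begin{abstract}
Sweeting proved that, for $p>1$, the multiplier weak-type inequality $\|wM_\alpha f\|_{L^{q,\infty}}\lesssim\|wf\|_{L^p}$ holds exactly when $w\in A_{p,q}^*$. We determine the weights for which $\|wM_\alpha f\|_{L^{q,s}}\lesssim\|wf\|_{L^{p,r}}$, for $0\le\alpha<n$, $1<p<n/\alpha$, and all $0<r,s\le\infty$. This settles every case with $p>1$ left open by Wang and Zhang. In particular, for $A_{p,q}^*$ weights the domain $L^p$ can be enlarged to $L^{p,q}$, and to no larger rearrangement-invariant space. Moreover, if a weight admits the domain $L^{p,r}$ for one $r>q$, then it admits the domain $L^{p,\infty}$. This happens precisely when the weight is in $A_{p,q}^*$ and is critical on only boundedly many cubes of each size.
\end{abstract}

\maketitle

\section{Introduction}

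This paper is about weighted norm inequalities in which the weight multiplies the function and the underlying measure remains Lebesgue measure. A weight is a measurable function $w$ on $\rn$ with $0<w<\infty$ a.e.; local integrability is not assumed. Throughout,
\begin{equation}\label{eq:exponents}
0\le\alpha<n,\qquad 1<p<\frac n\alpha,\qquad \frac1q=\frac1p-\frac\alpha n,
\end{equation}
$M_\alpha$ is the fractional maximal operator, and $M=M_0$. The strong-type inequality $\|wM_\alpha f\|_{L^q}\lesssim\|wf\|_{L^p}$ is equivalent to $w\in A_{p,q}$ \cite{Mu,MW74}. Muckenhoupt and Wheeden \cite{MW77} found, for $\alpha=0$ and $n=1$, that the multiplier weak-type inequality
\begin{equation}\label{eq:weak}
\|wM_\alpha f\|_{L^{q,\infty}}\lesssim\|wf\|_{L^p}
\end{equation}
admits more weights, and they asked for a description of them. Sweeting \cite{Sw} gave the answer for all exponents \eqref{eq:exponents}: inequality \eqref{eq:weak} holds if and only if $w\in A_{p,q}^*$. Multiplier inequalities have also been studied for singular integrals \cite{CMP} and matrix weights \cite{CIMPR}. For the dependence of the constants on the weight, see \cite{CS,LLOR,BYY}.

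Both the strong-type inequality and \eqref{eq:weak} belong to the family
\begin{equation}\label{eq:main}
\|wM_\alpha f\|_{L^{q,s}}\lesssim\|wf\|_{L^{p,r}},\qquad 0<r,s\le\infty.
\end{equation}
The closest earlier work on \eqref{eq:main} is that of Wang and Zhang \cite{WZ}, who considered $r,s\ge1$ and the necessary condition
\begin{equation}\label{eq:WZ}
\sup_Q|Q|^{\frac\alpha n-1}\|w\chi_Q\|_{L^{q,s}}\|w^{-1}\chi_Q\|_{L^{p',r'}}<\infty.
\end{equation}
They proved that it is sufficient when $p\le r\le s\le q$, and when $r=p$ and $s\ge q$. They showed that it is not sufficient when $r=1$ and $s<\infty$. For $p>1$ they list three ranges in which a characterization is open: $1<r<p$; $p<r\le s$ with $s>q$; and $r=1$, $s=\infty$. The second contains the question of when $M$ is bounded on weak $L^p$ with a multiplier weight.

We characterize \eqref{eq:main} for all $r$ and $s$. Besides $A_{p,q}$ and $A_{p,q}^*$, the answer involves the following classes, defined in Section~\ref{sec:classes}. The class $A_{p,q}^\sharp$ imposes the $A_{p,q}^*$ condition simultaneously on one cube from each dyadic scale. The classes $T_{p,q}$ and $T_{p,q}^*$ are given by Muckenhoupt conditions with a tail. The class $S_p^*$ is given by testing $M$ on the sets $Q\cap\{w<t\}$.

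\begin{theorem}\label{thm:M}
Let $1<p<\infty$ and $0<r,s\le\infty$. If $r>s$, no weight satisfies
\[
\|wMf\|_{L^{p,s}}\lesssim\|wf\|_{L^{p,r}}.
\]
If $r\le s$, a weight $w$ satisfies this inequality if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w^p\in A_p$, when $s<\infty$;
\item $w\in A_{p,p}^\sharp$, when $s=\infty$ and $p<r\le\infty$;
\item $w^p\in A_p^*$, when $s=\infty$ and $1<r\le p$;
\item $w\in S_p^*$, when $s=\infty$ and $r\le1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:frac}
Assume \eqref{eq:exponents} with $\alpha>0$, and let $0<r,s\le\infty$. If $r>s$, no weight satisfies \eqref{eq:main}. If $r\le s$, a weight $w$ satisfies \eqref{eq:main} if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w\in A_{p,q}$, when $s<\infty$ and either $r>1$ or $s<p$;
\item $w\in A_{p,q}^\sharp$, when $s=\infty$ and $q<r\le\infty$;
\item $w\in A_{p,q}^*$, when $s=\infty$ and $1<r\le q$;
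\item $w\in T_{p,q}^*$, when $s=\infty$ and $r\le1$;
\item $w\in T_{p,q}$, when $p\le s<\infty$ and $r\le1$.
\end{enumerate}
\end{theorem}

The two main theorems of \cite{Sw} are the case $r=p$ of (iii). For $\alpha>0$, the case $r=q$ gives a stronger inequality than \eqref{eq:weak} for the same weights. Example~\ref{ex:sin} shows that, for every $\alpha\ge0$, $L^{p,q}$ is the largest rearrangement-invariant domain that serves all of $A_{p,q}^*$. Part (ii) contains a self-improvement: an estimate on $L^{p,r}$ for a single $r>q$ forces the estimate on $L^{p,\infty}$. This comes from the following geometric description, in which $m_Q$ is a median of $w$ on $Q$.

\begin{theorem}\label{thm:geometric}
Assume \eqref{eq:exponents}. Then $w\in A_{p,q}^\sharp$ if and only if $w\in A_{p,q}^*$ and for every $\varepsilon>0$ there are $L,N\ge1$ with the following property. Among any pairwise disjoint cubes of a common size, at most $N$ satisfy
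\[
|\{x\in Q:w(x)^q>Lm_Q^q\}|>\frac{\varepsilon}{L}|Q|.
\]
\end{theorem}

For instance, $|x|^{-n/q}$ and $|\sin x_1|^{-1/q}$ both satisfy \eqref{eq:weak}, but only the first satisfies \eqref{eq:main} for some $r>q$.

\begin{remark}
As in \cite{Sw}, we assume $p>1$. We make no claim about the Muckenhoupt--Wheeden problem at $p=1$, and we do not track the dependence of constants on the weight.
\end{remark}

Section~\ref{sec:prelim} fixes notation, proves the lemmas on critical cubes on which the paper rests, and introduces the new classes. Necessity is proved in Section~\ref{sec:nec}. Section~\ref{sec:suff} proves sufficiency and deduces the three theorems. Section~\ref{sec:ex} gives examples that separate the classes.

\section{Preliminaries}\label{sec:prelim}

Cubes are half-open, with sides parallel to the axes. A cube $Q$ has center $x_Q$ and side length $\ell(Q)$, and $\avg f_Q:=|Q|^{-1}\int_Qf$. Implicit constants may depend on $n$, the exponents and the weight, but never on the functions, sets or families of cubes under discussion. We put
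\[
\beta:=1-\frac\alpha n=\frac1q+\frac1{p'},\qquad u:=w^q,\qquad\sigma:=w^{-p'}.
\]
With $d_f$ the distribution function and $f^*$ the decreasing rearrangement of $f$, we write
\[
\|f\|_{p,r}:=\|\lambda\,d_f(\lambda)^{1/p}\|_{L^r(d\lambda/\lambda)}\approx\|t^{1/p}f^*(t)\|_{L^r(dt/t)}.
\]
The spaces $L^{p,r}$ increase with $r$ and are normable when $p>1$ and $r\ge1$; see \cite{Gr}. Directly from the definition,
\begin{equation}\label{eq:basic}
\Big\|\sup_j|h_j|\Big\|_{q,\infty}^q\le\sum_j\|h_j\|_{q,\infty}^q,
\qquad
\int_E|h|\lesssim\|h\chi_E\|_{p',\infty}|E|^{1/p}.
\end{equation}

\begin{lemma}\label{lem:lac}
Let $t_1,\dots,t_N>0$, and suppose that any two of them differ by a factor of at least $2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|E_k|\le Ct_k$ for each $k$, then $\|\sum_kt_k^{-1/p}\chi_{E_k}\|_{p,r}\lesssim N^{1/r}$.
\item If, for each $k$, $|h|\ge\eta_kt_k^{-1/q}\ge 0$ on a set of measure at least $ct_k$, then $\|h\|_{q,s}\gtrsim\|(\eta_k)\|_{\ell^s}$.
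\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (a) is comparable to $g:=\max_kt_k^{-1/p}\chi_{E_k}$, and $d_g(\lambda)\lesssim\max_kt_k\chi_{(0,t_k^{-1/p})}(\lambda)$. This gives (a). In (b) we have $h^*\ge\eta_kt_k^{-1/q}$ on the disjoint intervals $(ct_k/2,ct_k)$.
\end{proof}

\subsection{Maximal operators and Muckenhoupt weights}
Let
\[
M_\alpha f(x):=\sup_{Q\ni x}|Q|^{-\beta}\int_Q|f|,\qquad \M g:=wM_\alpha(g/w).
\]
Thus \eqref{eq:main} says that $\M:L^{p,r}\to L^{q,s}$ is bounded. The classes $A_{p,q}$ and $A_{p,q}^*$ are defined, respectively, by
\[
\|w\chi_Q\|_{q}\|w^{-1}\chi_Q\|_{p'}\lesssim|Q|^\beta,
\qquad
\|w\chi_Q\|_{q,\infty}\|w^{-1}\chi_Q\|_{p'}\lesssim|Q|^\beta
\]
for all cubes $Q$. When $q=p$, these conditions mean that $w^p\in A_p$ and $w^p\in A_p^*$. Both imply
\begin{equation}\label{eq:W}
\|w\chi_Q\|_{q,\infty}\|w^{-1}\chi_Q\|_{p',\infty}\lesssim|Q|^\beta. \tag{W}
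\end{equation}

Neither $u$ nor $\sigma$ need be locally integrable under \eqref{eq:W}. We therefore use medians in place of averages, as in the work of Str\"omberg \cite{St}. For each cube fix $m_Q\in(0,\infty)$ such that each of the sets $\{w\ge m_Q\}$ and $\{w\le m_Q\}$ occupies at least half of $Q$. Then $u_Q:=m_Q^q$ and $\sigma_Q:=m_Q^{-p'}$ are medians of $u$ and $\sigma$.

\emph{The letter $v$ will always stand for $u$ or $\sigma$.} Since $\|v\chi_Q\|_{1,\infty}\ge v_Q|Q|/2$, condition \eqref{eq:W} holds if and only if there is $A\ge1$ such that
\begin{equation}\label{eq:A}
\|v\chi_Q\|_{1,\infty}\le Av_Q|Q|\qquad\text{for all $Q$ and both choices of $v$.}
\end{equation}
For the same reason, $w\in A_{p,q}^*$ if and only if \eqref{eq:W} holds and $\avg\sigma_Q\lesssim\sigma_Q$. Likewise, $w\in A_{p,q}$ if and only if $\avg\sigma_Q\lesssim\sigma_Q$ and $\avg u_Q\lesssim u_Q$. From \eqref{eq:A} we also get
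\begin{equation}\label{eq:mono}
v_P|P|\le2Av_Q|Q|\qquad\text{for all cubes }P\subseteq Q.
\end{equation}

\subsection{Dyadic lattices and critical cubes}
Let $\D(Q)$ be the collection of cubes obtained from $Q$ by repeated bisection, including $Q$ itself. Its $k$th generation consists of the cubes of side length $2^{-k}\ell(Q)$. There are $3^n$ dyadic lattices $\D$ such that every cube lies in a cube of comparable size from one of them \cite{LN}. To bound $M_\alpha$, it therefore suffices to bound the operator $M_\alpha^\D$ in which the supremum runs over one lattice.

In this subsection we assume \eqref{eq:W}. Put $B:=2^{n+1}A$, so that $v_P\le Bv_Q$ whenever $P$ is a child of $Q$. For $t>0$ define
\[
a_v(Q,t):=\frac{t\,|\{x\in Q:v(x)>tv_Q\}|}{|Q|}\le A.
\]
For $t\ge1$, let $\St_v(Q,t)$ be the family of maximal $P\in\D(Q)$ with $v_P>tv_Q$. These are proper subcubes of $Q$. By the density theorem they cover $Q\cap\{v>tv_Q\}$ up to a null set, and $v>tv_Q$ on at least half of each of them. Hence
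\begin{equation}\label{eq:stop}
tv_Q<v_P\le Btv_Q\quad(P\in\St_v(Q,t)),\qquad
\sum_{P\in\St_v(Q,t)}|P|\le\frac{2a_v(Q,t)}{t}|Q|.
\end{equation}
If $1\le t\le t'$, then applying \eqref{eq:A} on each $P\in\St_v(Q,t)$ gives
\[
t'v_Q|Q\cap\{v>t'v_Q\}|\le A\sum_Pv_P|P|\le2AB\,a_v(Q,t)v_Q|Q|.
\]
That is,
\begin{equation}\label{eq:decr}
a_v(Q,t')\le2AB\,a_v(Q,t),\qquad1\le t\le t'.
\end{equation}

\begin{definition}
We call $v$ \emph{subcritical} if $\sup_Qa_v(Q,t)\to0$ as $t\to\infty$. We call $v$ \emph{almost subcritical} if for every $\varepsilon>0$ there are $L,N\ge1$ such that every family of pairwise disjoint cubes of a common size with $a_v(Q,L)>\varepsilon$ has at most $N$ members.
\end{definition}

Put $\varepsilon_0:=1/(4B)$. Once $v$ and $L\ge1$ are fixed, a cube $P$ is called \emph{critical} if $a_v(P,L)>\varepsilon_0$. We write $Q^\circ$ for the set of points of $Q$ that lie in no critical cube of $\D(Q)\setminus\{Q\}$. The next lemma is a variant of Gehring's lemma \cite{Ge}; see \cite{MM} for general forms of that result. What matters here is that the gain persists away from the critical cubes.

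\begin{lemma}\label{lem:gehring}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Fix $L\ge1$ and let $0<\delta\le\log2/\log(BL)$. For every cube $Q$ and every $t>0$,
\[
|\{x\in Q^\circ:v(x)>tv_Q\}|\le(2BL)^2\,t^{-1-\delta}|Q|.
\]
\item If $v$ is subcritical, then $\avg{v^b}_Q\lesssim v_Q^b$ for some $b>1$.
\item If $\sup_Q\int_1^\infty a_v(Q,t)^c\,\frac{dt}t<\infty$ for some $0<c<\infty$, then $v$ is subcritical.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G_0:=\{Q\}$, and let $\mathcal G_{k+1}$ consist of the noncritical cubes in the families $\St_v(P,L)$ with $P\in\mathcal G_k$. By induction, $v_P\le(BL)^kv_Q$ for $P\in\mathcal G_k$, and $\mathcal G_k$ covers $Q^\circ\cap\{v>(BL)^kv_Q\}$ up to a null set. If $P$ is not critical, then by \eqref{eq:stop} the cubes of $\St_v(P,L)$ have total measure at most $|P|/(2BL)$. So $\mathcal G_k$ has total measure at most $(2BL)^{1-k}|Q|$. Since $(BL)^{1+\delta}\le2BL$, this gives (a) for $(BL)^k\le t<(BL)^{k+1}$, $k\ge0$. For $t<1$, (a) is trivial.

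If $v$ is subcritical, choose $L$ so that no cube is critical. Then $Q^\circ=Q$, and (b) follows by integrating (a). Under the hypothesis of (c), \eqref{eq:decr} gives $a_v(Q,t)^c\log t\lesssim1$ for $t\geq 1$.
\end{proof}

For $\tau>0$, a finite family of cubes is \emph{$\tau$-staggered} if the cubes are pairwise disjoint and their volumes are distinct elements of $\{2^{nk}\tau:k\ge0\}$. Lorentz norms give information about staggered families. The following lemma, which is the main step of the paper, converts it into information about cubes of a common size.

\begin{lemma}\label{lem:key}
Suppose there are $C_0,\kappa>0$ such that
\[
\min_{Q\in\F}a_v(Q,|Q|/\tau)\le C_0(\#\F)^{-\kappa}
\]
for every $\tau>0$ and every nonempty $\tau$-staggered family $\F$. Then $v$ is almost subcritical.
\end{lemma}

\begin{proof}
For $\eta>0$, let $N(\eta)$ be a positive integer with $C_0N(\eta)^{-\kappa}<\eta/(2AB)$. Given $\varepsilon>0$, define in turn
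\[
\eta_1:=\frac{\varepsilon}{8AB},\quad J:=4N(\eta_1),\quad
\eta_2:=\frac{\varepsilon}{2B^J},\quad K:=N(\eta_2),\quad L:=2^{nK}B^{J+K}.
\]
Let $R$ be a cube with $a_v(R,L)>\varepsilon$. For $E\subseteq R$ and $Q\in\D(R)$ put
\[
\mu(E):=Lv_R\,|E\cap\{v>Lv_R\}|,\qquad
\Theta(Q):=\frac{\mu(Q)}{v_Q|Q|}=a_v\Big(Q,\frac{Lv_R}{v_Q}\Big).
\]
Then $\mu(R)>\varepsilon v_R|R|$.

We claim that there are $i\in\{1,2\}$ and $\Gamma\subseteq\{1,\dots,K\}$ with $\#\Gamma=N(\eta_i)$ such that, for each $k\in\Gamma$, the $k$th generation of $\D(R)$ contains a cube with $\Theta\ge\eta_i$. To see this, let $\St_j:=\St_v(R,B^j)$ for $1\le j\le J$. By \eqref{eq:stop}, no cube belongs to two of these families. Let $U$ be the union of the cubes of $\St_J$ whose generation is at most $K$.

Suppose first that $\mu(U)\ge\mu(R)/2$. For each $j$, the cubes of $\St_j$ with $\Theta<\eta_1$ have total $\mu$-measure at most
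\[
\eta_1\sum_{P\in\St_j}v_P|P|\le2AB\eta_1v_R|R|\le\frac{\mu(R)}4.
\]
Since $\St_j$ covers $U$, its remaining cubes cover a part of $U$ of $\mu$-measure at least $\mu(R)/4$. Summing over $j$, we find $x\in U$ lying in a cube of $\St_j$ with $\Theta\ge\eta_1$ for at least $J/4=N(\eta_1)$ values of $j$. These cubes are distinct, and each contains the cube of $\St_J$ that contains $x$. Their generations are therefore distinct and lie in $\{1,\dots,K\}$. So the claim holds with $i=1$.

Suppose instead that $\mu(U)<\mu(R)/2$, and let $1\le k\le K$. A cube of generation $k$ with $v_Q>B^Jv_R$ is contained in $U$. Summing over the other cubes of generation $k$ gives
\[
\sum\mu(Q)>\frac\varepsilon2v_R|R|,\qquad\sum v_Q|Q|\le B^Jv_R|R|.
\]
Hence one of them has $\Theta\ge\eta_2$. So the claim holds with $i=2$ and $\Gamma=\{1,\dots,K\}$.

Now suppose there were more than $2^{K+1}K$ pairwise disjoint cubes $R$ of a common size with $a_v(R,L)>\varepsilon$. At least $K$ of them share the same pair $(i,\Gamma)$. For each $k\in\Gamma$, choose a cube $Q_k$ of generation $k$ with $\Theta(Q_k)\ge\eta_i$, using a different $R$ for each $k$. The family $\{Q_k\}$ is $\tau$-staggered for $\tau:=2^{-nK}|R|$. For the cube $R$ containing $Q_k$ we have $v_{Q_k}\le B^Kv_R$, and so
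\[
1\le\frac{|Q_k|}\tau\le2^{nK}\le\frac{Lv_R}{v_{Q_k}}.
\]
By \eqref{eq:decr}, $a_v(Q_k,|Q_k|/\tau)\ge\eta_i/(2AB)$ for every $k\in\Gamma$. This contradicts the choice of $N(\eta_i)$.
\end{proof}

\subsection{New weight classes}\label{sec:classes}

\begin{definition}
We write $w\in A_{p,q}^\sharp$ if
\[
\sup_{(Q_k)}\Big\|\,w\sup_{k\in\mathbb Z}|Q_k|^{-\beta}\|w^{-1}\chi_{Q_k}\|_{p'}\,\chi_{Q_k}\Big\|_{q,\infty}<\infty,
\]
where $(Q_k)_{k\in\mathbb Z}$ runs over all sequences of cubes, in arbitrary position, with $\ell(Q_k)=2^k\ell(Q_0)$.
\end{definition}

\begin{definition}
Let $\Phi_Q(x):=(\ell(Q)+|x-x_Q|)^{\alpha-n}$. For $0<s\le\infty$, we write $w\in T_{p,q}^s$ if
\[
\sup_Q\|w\Phi_Q\|_{q,s}\|w^{-1}\chi_Q\|_{p',\infty}<\infty.
\]
We put $T_{p,q}:=T_{p,q}^q$ and $T_{p,q}^*:=T_{p,q}^\infty$.
\end{definition}

\begin{definition}
We write $w\in S_p^*$ if, for all cubes $Q$ and all $t>0$,
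\[
\|w\chi_QM(\chi_{Q\cap\{w<t\}})\|_{p,\infty}\lesssim t\,|Q\cap\{w<t\}|^{1/p}.
\]
\end{definition}

Tail conditions are familiar from two-weight theory with $p<q$; see Wheeden \cite{Wh}. The condition $S_p^*$ is modeled on Sawyer's testing condition \cite{Sa}.

Each of these classes implies \eqref{eq:W}. Keeping a single cube shows that $A_{p,q}^\sharp\subseteq A_{p,q}^*$. For $T_{p,q}^s$, use $\Phi_Q\gtrsim|Q|^{-\beta}\chi_Q$. For $S_p^*$, where $q=p$, bound the maximal function below by the average over $Q$ and use
\begin{equation}\label{eq:levels}
\|w^{-1}\chi_Q\|_{p',\infty}=\sup_{t>0}t^{-1}|Q\cap\{w<t\}|^{1/p'}.
\end{equation}

For a family $\F$ of cubes, set
\[
h_\F:=\sup_{Q\in\F}|Q|^{-1/q}\frac{w}{m_Q}\chi_Q.
\]

\begin{lemma}\label{lem:sharp}
Assume \eqref{eq:W}, and suppose that $\|h_\F\|_{q,\infty}\lesssim(\#\F)^{1/r}$ for some $q<r\le\infty$ and all staggered families $\F$. Then $u$ is almost subcritical. In particular, this is so if $w\in A_{p,q}^\sharp$.
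\end{lemma}

\begin{proof}
If $\F$ is $\tau$-staggered, then
\[
\sum_{Q\in\F}a_u(Q,|Q|/\tau)=\tau^{-1}|\{h_\F>\tau^{-1/q}\}|\lesssim(\#\F)^{q/r}.
\]
So Lemma~\ref{lem:key} applies with $\kappa=1-q/r$. If $w\in A_{p,q}^\sharp$, the hypothesis holds with $r=\infty$, because $|Q|^{-\beta}\|w^{-1}\chi_Q\|_{p'}\gtrsim|Q|^{-1/q}/m_Q$.
\end{proof}

Put $\psi(Q):=\sigma_Q|Q|$. Under \eqref{eq:W}, we have $\|w^{-1}\chi_Q\|_{p',\infty}\approx\psi(Q)^{1/p'}$.

\begin{lemma}\label{lem:tail}
If $w\in T_{p,q}^s$ for some $s<\infty$, then $u$ is subcritical, and there is $0<\gamma<1$ such that
\begin{equation}\label{eq:decay}
\psi(P)\lesssim(|P|/|Q|)^\gamma\,\psi(Q)\qquad\text{for all cubes }P\subseteq Q.
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis gives $\|w\chi_Q\|_{q,s}\lesssim m_Q|Q|^{1/q}$. After the substitution $\lambda=t^{1/q}m_Q$, this reads $\int_0^\infty a_u(Q,t)^{s/q}\,dt/t\lesssim1$. Hence $u$ is subcritical by Lemma~\ref{lem:gehring}(c).

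For $k\ge0$, on at least half of the concentric dilate $2^kP$ we have
\[
w\Phi_P\gtrsim m_{2^kP}|2^kP|^{-\beta}=\psi(2^kP)^{-1/p'}|2^kP|^{-1/q}.
\]
By \eqref{eq:mono}, $\psi(2^kP)\le2A\psi(2^KP)$ for $k\le K$. Lemma~\ref{lem:lac}(b) and the hypothesis therefore give
\[
K^{1/s}\psi(2^KP)^{-1/p'}\lesssim\|w\Phi_P\|_{q,s}\lesssim\psi(P)^{-1/p'}.
\]
So there is a fixed $K\ge2$ with $\psi(P)\le\frac12\psi(2^KP)$ for all $P$. Given $P\subseteq Q$, let $j\ge0$ be the largest integer with $2^{jK}\ell(P)\le\ell(Q)$. Then $2^{jK}P\subseteq2Q$, and hence $\psi(P)\le2^{-j}\cdot2A\psi(2Q)$. Finally, \eqref{eq:mono} with $v=u$ gives $m_Q\lesssim m_{2Q}$, so $\psi(2Q)\lesssim\psi(Q)$. This proves \eqref{eq:decay} with $\gamma=1/(nK)$.
\end{proof}

\section{Necessary Conditions}\label{sec:nec}

We first record what follows from testing on cubes and on level sets of the weight.

\begin{theorem}\label{thm:nec1}
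Suppose that \eqref{eq:main} holds. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w\in T_{p,q}^s$, so that \eqref{eq:W} holds, and $w\in S_p^*$ if $\alpha=0$;
\item $\|h_\F\|_{q,s}\lesssim(\#\F)^{1/r}$ for every finite family $\F$ of cubes whose volumes differ pairwise by a factor of at least $2$;
\item $r\le s$;
\item if $r>q$, then $u$ is almost subcritical.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E:=Q\cap\{w<t\}$. Applying \eqref{eq:main} to $f=\chi_E$ gives $\|wM_\alpha\chi_E\|_{q,s}\lesssim t|E|^{1/p}$. For $\alpha=0$ this implies $w\in S_p^*$. Since $M_\alpha\chi_E\gtrsim|E|\Phi_Q$, it also implies $w\in T_{p,q}^s$, by \eqref{eq:levels}.

For (b), let $g:=\sum_{Q\in\F}|Q|^{-1/p}\chi_Q$. Since $\int_Qw^{-1}\ge|Q|/(2m_Q)$, we have $\M g\ge h_\F/2$. By Lemma~\ref{lem:lac}(a), $\|g\|_{p,r}\lesssim(\#\F)^{1/r}$.

On at least half of each $Q\in\F$ we have $h_\F\ge|Q|^{-1/q}$. So $\|h_\F\|_{q,s}\gtrsim(\#\F)^{1/s}$ by Lemma~\ref{lem:lac}(b), and (c) follows from (b). Part (d) follows from (b) and Lemma~\ref{lem:sharp}.
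\end{proof}

Next we show, in three situations, that the dual weight must be subcritical.

\begin{theorem}\label{thm:nec2}
Suppose that \eqref{eq:main} holds. Then $\sigma$ is subcritical in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $r>1$;
\item $\alpha=0$ and $s<\infty$;
\item $s<p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{eq:W} holds by Theorem~\ref{thm:nec1}.

(a) Fix $Q$ and $N$. Let $E_k:=Q\cap\{\sigma>2^k\sigma_Q\}$, so that $|E_k|\le A2^{-k}|Q|$, and put
\[
g:=\sum_{k=1}^N(2^{-k}|Q|)^{-1/p}\chi_{E_k}.
\]
By Lemma~\ref{lem:lac}(a), $\|g\|_{p,r}\lesssim N^{1/r}$. Since $w^{-1}>2^{k/p'}/m_Q$ on $E_k$,
\[
|Q|^{-\beta}\int_Q\frac gw\ge\frac{|Q|^{-1/q}}{m_Q}\sum_{k=1}^Na_\sigma(Q,2^k).
\]
Hence $\sum_{k=1}^Na_\sigma(Q,2^k)\lesssim\|\M g\|_{q,s}\lesssim N^{1/r}$. By \eqref{eq:decr}, $a_\sigma(Q,t)\lesssim N^{1/r-1}$ for all $t\ge2^N$.

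(b) Fix $Q$ and $N$, and put
\[
t:=B^{-N/p'}m_Q,\qquad E:=Q\cap\{w<t\},\qquad b:=a_\sigma(Q,B^N)=\frac{B^N|E|}{|Q|}.
\]
We may assume that $b>0$. Let $1\le j\le N$. By \eqref{eq:stop} and \eqref{eq:A}, the cubes $P\in\St_\sigma(Q,B^j)$ cover $E$ up to a null set and satisfy
\[
\sum_P|P|\le2AB^{-j}|Q|,\qquad|E\cap P|\le AB^{j+1-N}|P|,\qquad m_P\ge B^{(N-j-1)/p'}t.
\]
By the first inequality, the cubes with $|E\cap P|<\frac b{4A}B^{j-N}|P|$ contain at most half of $E$. By the second, the remaining cubes have total measure $\gtrsim B^{N-j}|E|$. By the third, on at least half of each remaining cube,
\[
wM\chi_E\gtrsim B^{(N-j)/p'}t\cdot bB^{j-N}=bt|E|^{1/p}\big(B^{N-j}|E|\big)^{-1/p}.
\]
Lemma~\ref{lem:lac}(b) and \eqref{eq:main} now give $bt|E|^{1/p}N^{1/s}\lesssim t|E|^{1/p}$. Thus $a_\sigma(Q,B^N)\lesssim N^{-1/s}$, and we conclude by \eqref{eq:decr}.

(c) Let $\F$ be $\tau$-staggered, and let $\eta:=\min_{Q\in\F}a_\sigma(Q,|Q|/\tau)$. The sets $E_Q:=Q\cap\{\sigma>\sigma_Q|Q|/\tau\}$ satisfy $\eta\tau\le|E_Q|\le A\tau$. So $g:=\tau^{-1/p}\sum_{Q\in\F}\chi_{E_Q}$ has $\|g\|_{p,r}\lesssim(\#\F)^{1/p}$. For $Q\in\F$,
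\[
|Q|^{-\beta}\int_Q\frac gw\ge|Q|^{-\beta}\,\tau^{-1/p}\,\eta\tau\,\frac{(|Q|/\tau)^{1/p'}}{m_Q}=\eta\,\frac{|Q|^{-1/q}}{m_Q}.
\]
By Lemma~\ref{lem:lac}(b), $\eta(\#\F)^{1/s}\lesssim(\#\F)^{1/p}$. Since $s<p$, Lemma~\ref{lem:key} shows that $\sigma$ is almost subcritical. Fix $L$ and $N$ corresponding to $\varepsilon_0$.

Given $Q$, let $\mathcal C$ consist of $Q$ and the critical cubes of $\D(Q)$. It has at most $N$ cubes in each generation. So almost every $x\in Q$ lies in only finitely many of them, and then $x\in P^\circ$ for the smallest such cube $P$. By Theorem~\ref{thm:nec1}(a) and Lemma~\ref{lem:tail}, estimate \eqref{eq:decay} holds. Apply Lemma~\ref{lem:gehring}(a) on each $P\in\mathcal C$, with some $\delta\le\gamma$:
\begin{align*}
|Q\cap\{\sigma>t\sigma_Q\}|
&\lesssim\sum_{P\in\mathcal C}\Big(\frac{\sigma_P}{t\sigma_Q}\Big)^{1+\delta}|P|\\
&\lesssim t^{-1-\delta}|Q|\sum_{P\in\mathcal C}\Big(\frac{|P|}{|Q|}\Big)^{1-(1-\gamma)(1+\delta)}
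\lesssim t^{-1-\delta}|Q|.
\end{align*}
The last step uses that the exponent is at least $\gamma^2$. Hence $a_\sigma(Q,t)\lesssim t^{-\delta}$.
\end{proof}

\section{Sufficiency}\label{sec:suff}

For $A_{p,q}$ weights, sufficiency is a standard consequence of interpolation; the case $r\ge1$ is in \cite[Section~4]{WZ}.

\begin{lemma}\label{lem:Apq}
If $w\in A_{p,q}$, then \eqref{eq:main} holds whenever $0<r\le s\le\infty$.
\end{lemma}

\begin{proof}
The reverse H\"older inequalities for $u$ and $\sigma$ give $p_-<p<p_+$ such that $w\in A_{p_\pm,q_\pm}$, where the pairs $(p_\pm,q_\pm)$ satisfy \eqref{eq:exponents}. By \cite{Mu,MW74}, the sublinear operator $\M$ maps $L^{p_\pm}$ to $L^{q_\pm}$. By the off-diagonal Marcinkiewicz theorem \cite[Theorem~1.4.19]{Gr} and monotone convergence, it maps $L^{p,r}$ to $L^{q,r}\subseteq L^{q,s}$.
\end{proof}

\subsection{The classes \texorpdfstring{$A_{p,q}^*$ and $A_{p,q}^\sharp$}{A* and A-sharp}}

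\begin{theorem}\label{thm:suff1}
If $w\in A_{p,q}^*$, then
\[
\|wM_\alpha f\|_{q,\infty}\lesssim\|wf\|_{p,q}.
\]
If, in addition, $u$ is almost subcritical, then
\[
\|wM_\alpha f\|_{q,\infty}\lesssim\|wf\|_{p,\infty}.
\]
\end{theorem}

\begin{proof}
We first remove $\sigma$ by H\"older's inequality, as is usual with bump conditions \cite{Pe}. We have $\int_0^\infty a_\sigma(Q,t)\,dt/t=\avg\sigma_Q/\sigma_Q\lesssim1$. So Lemma~\ref{lem:gehring} provides $1<\rho<p$ with $\avg{w^{-\rho'}}_Q^{1/\rho'}\lesssim1/m_Q$. Put $H:=\big(M_{\alpha\rho}(|wf|^\rho)\big)^{q/\rho}$. Then, for every cube $Q$,
\[
\Big(|Q|^{-\beta}\int_Q|f|\Big)^q\lesssim\frac1{u_Q}\Big(|Q|^{\alpha\rho/n}\avg{|wf|^\rho}_Q\Big)^{q/\rho}\le\frac1{u_Q}\inf_QH.
\]
The unweighted Lorentz bounds for $M_{\alpha\rho}$, with exponents $p/\rho$ and $q/\rho$, give
\[
\|H\|_1\lesssim\|wf\|_{p,q}^q,\qquad\|H\|_{1,\infty}\lesssim\|wf\|_{p,\infty}^q.
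\]
Fix a dyadic lattice $\D$, and let
\[
G:=\Big\{x:\ u(x)\inf_QH>u_Q\text{ for some }Q\in\D\text{ containing }x\Big\}.
\]
By homogeneity, it suffices to prove $|G|\lesssim\|H\|_1$ for the first assertion and $|G|\lesssim\|H\|_{1,\infty}$ for the second. We may assume that $0<\tau:=\|H\|_{1,\infty}<\infty$.

For $j\ge0$ let $\Omega_j:=\{H>2^{-j}\}$. Let $\mathcal P_j$ consist of the maximal cubes $R\in\D$ contained in $\Omega_j$, together with the cubes of $\St_\sigma(R,2^{ip'})$ for these $R$ and all $i\ge1$. By \eqref{eq:stop},
\begin{equation}\label{eq:pack}
\sum_{P\in\mathcal P_j}|P|\lesssim|\Omega_j|\le2^j\tau.
\end{equation}
Every $Q\in\D$ with $Q\subseteq\Omega_j$ lies in some $P\in\mathcal P_j$ with $m_P\le2m_Q$. Indeed, let $R$ be the maximal cube containing $Q$. If $m_Q\ge m_R/2$, take $P=R$. Otherwise $2^{-i-1}m_R\le m_Q<2^{-i}m_R$ for some $i\ge1$, and we take the cube of $\St_\sigma(R,2^{ip'})$ that contains $Q$.

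Let $x\in G\setminus\Omega_0$, and let $Q$ be as in the definition of $G$. There is $j\ge1$ with $2^{-j}<\inf_QH\le2^{1-j}$. Then $Q\subseteq\Omega_j$ and $u(x)>2^{j-1}u_Q$. Therefore
\begin{equation}\label{eq:cover}
G\subseteq\Omega_0\cup\bigcup_{j\ge1}\bigcup_{P\in\mathcal P_j}F_{j,P},
\qquad F_{j,P}:=\{x\in P:u(x)>2^{j-1-q}u_P\}.
\end{equation}
By \eqref{eq:A} and \eqref{eq:pack}, $|G|\lesssim\sum_{j\ge0}2^{-j}|\Omega_j|\lesssim\|H\|_1$. This proves the first assertion.

Now let $u$ be almost subcritical, and fix $L$ and $N$ corresponding to $\varepsilon_0$. Then $\D$ has at most $N$ critical cubes of each size. The union $V$ of those with volume at most $\tau$ has measure at most $2N\tau$, and $|\Omega_0|\le\tau$. By Lemma~\ref{lem:gehring}(a) and \eqref{eq:pack},
\[
\sum_{j\ge1}\sum_{P\in\mathcal P_j}|F_{j,P}\cap P^\circ|\lesssim\sum_{j\ge1}2^{-j(1+\delta)}2^j\tau\lesssim\tau.
\]

It remains to consider points $x\in F_{j,P}\setminus(P^\circ\cup V)$. Such a point lies in a smallest critical cube $R\in\D$. This cube satisfies $R\subseteq P$, $|R|>\tau$ and $x\in R^\circ$. By \eqref{eq:mono} and the bound $|P|\lesssim2^j\tau$,
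\[
u(x)>2^{j-1-q}u_P\ge2^{j-1-q}\frac{u_R|R|}{2A|P|}\ge c\,\frac{|R|}\tau\,u_R.
\]
The right-hand side does not involve $j$ or $P$. So, by Lemma~\ref{lem:gehring}(a), the set of all such points has measure at most
\[
\sum_{\substack{R\in\D\text{ critical}\\|R|>\tau}}\Big|\Big\{x\in R^\circ:u(x)>c\frac{|R|}\tau u_R\Big\}\Big|
\lesssim\tau\sum_{\substack{R\in\D\text{ critical}\\|R|>\tau}}\Big(\frac\tau{|R|}\Big)^\delta\lesssim N\tau.
\]
In view of \eqref{eq:cover}, $|G|\lesssim\tau$.
\end{proof}

\subsection{The range \texorpdfstring{$r\le1$}{r at most 1}}

The target spaces in this subsection are normable, and $|g|\le\sum_k2^{k+1}\chi_{\{|g|>2^k\}}$. So, to bound $\M$ on $L^{p,1}$, it suffices to bound it on characteristic functions. Fix a set $E$ of finite positive measure and a finite family $\Q$ of cubes from one dyadic lattice, each with $|E\cap Q|>0$. Put
\[
\nu(F):=\int_{E\cap F}w^{-1},\qquad\Psi:=w\sup_{Q\in\Q}|Q|^{-\beta}\nu(Q)\chi_Q.
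\]
Under \eqref{eq:W}, $\nu$ is finite on cubes by \eqref{eq:basic}. By monotone convergence, \eqref{eq:main} with $r=1$ follows once we show that $\|\Psi\|_{q,s}\lesssim|E|^{1/p}$.

\begin{theorem}\label{thm:suff2}
If $\alpha>0$ and $w\in T_{p,q}^*$, then $\|wM_\alpha f\|_{q,\infty}\lesssim\|wf\|_{p,1}$.
\end{theorem}

\begin{proof}
For $j\ge0$, consider the cubes of $\Q$ with $2^{-j-1}|E|<|E\cap Q|\le2^{-j}|E|$. At most $2^{j+1}$ of them are maximal, and two disjoint ones cannot lie in a third. So they split into at most $2^{j+1}$ chains, each totally ordered by inclusion.

On such a chain $\mathcal C$ we use the usual discretization for Hardy's inequality. Let $\mathcal C_i:=\{Q\in\mathcal C:2^i<\nu(Q)\le2^{i+1}\}$. When $\mathcal C_i$ is nonempty, let $P_i$ be its smallest cube and put
\[
F_i:=P_i\setminus\bigcup\{Q\in\mathcal C:\nu(Q)\le2^{i-1}\}.
\]
Then $\nu(F_i)\ge2^{i-1}$, and $F_i\cap F_{i'}=\emptyset$ if $|i-i'|\ge2$. Hence $\sum_i|E\cap F_i|\le2^{1-j}|E|$. For $Q\in\mathcal C_i$ we have $|Q|^{-\beta}\chi_Q\lesssim\Phi_{P_i}$. The hypothesis and \eqref{eq:basic} therefore give
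\[
\Big\|w\sup_{Q\in\mathcal C_i}|Q|^{-\beta}\nu(Q)\chi_Q\Big\|_{q,\infty}
\lesssim\frac{\nu(F_i)}{\|w^{-1}\chi_{P_i}\|_{p',\infty}}\lesssim|E\cap F_i|^{1/p}.
\]
We sum the $q$th powers over $i$, over the chains, and over $j$. Since $q>p$,
\[
\|\Psi\|_{q,\infty}^q\lesssim\sum_{j\ge0}2^{j+1}\big(2^{1-j}|E|\big)^{q/p}\lesssim|E|^{q/p}.\qedhere
\]
\end{proof}

For the last two estimates we split $E$ according to the size of the weight. For $l\in\mathbb Z$ let
\[
Z_l:=\{\sigma>2^l\}=\{w<2^{-l/p'}\},\qquad E_l:=E\cap(Z_l\setminus Z_{l+1}),
\]
and fix $\theta$ with $1/p<\theta<1$. The next lemma says that, up to a loss we can afford, a single level accounts for $\nu(Q)$.

\begin{lemma}\label{lem:level}
Assume \eqref{eq:W}. Define either $y_l(Q):=|Z_l\cap Q|$ for all $l$, or $y_l(Q):=A2^{-l}\psi(Q)$ for all $l$. Let $e_l(Q):=|E_l\cap Q|/y_l(Q)$, with $0/0:=0$. Then $0\le e_l(Q)\le1$, and
\[
\nu(Q)\lesssim\sup_le_l(Q)^\theta\,2^{l/p'}y_l(Q).
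\]
\end{lemma}

\begin{proof}
By \eqref{eq:A}, $|E_l\cap Q|\le|Z_l\cap Q|\le A2^{-l}\psi(Q)$, so $e_l\le1$. Put $z_l:=2^{l/p'}y_l(Q)$. We claim that each interval $(2^i,2^{i+1}]$ contains $z_l$ for only a bounded number of indices $l$. For the second choice of $y_l$, the sequence $z_l$ is geometric. For the first, $z_l\approx2^{l/p'}|Q|$ when $2^l<\sigma_Q$, while \eqref{eq:decr} gives $z_{l'}\le2AB\,2^{-(l'-l)/p}z_l$ when $\sigma_Q\le2^l\le2^{l'}$. The claim follows.

Let $S:=\sup_le_l^\theta z_l$. Then $e_l\le(S/z_l)^{1/\theta}$ whenever $z_l>0$, and so
\[
\nu(Q)\lesssim\sum_le_lz_l\le\sum_{z_l\le S}z_l+S^{1/\theta}\sum_{z_l>S}z_l^{1-1/\theta}\lesssim S.\qedhere
\]
\end{proof}

For either choice of $y_l$, and for $l\in\mathbb Z$ and $i\ge0$, put
\[
\Q_{l,i}:=\{Q\in\Q:2^{-i-1}<e_l(Q)\le2^{-i}\},
\]
and let $\mathcal R_{l,i}$ be the family of maximal cubes in $\Q_{l,i}$. These cubes are disjoint and $\theta p>1$. Hence
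\begin{equation}\label{eq:total}
\sum_{l,i}2^{-i(\theta p-1)}\sum_{R\in\mathcal R_{l,i}}|E_l\cap R|\lesssim\sum_l|E_l|=|E|.
\end{equation}

\begin{theorem}\label{thm:suff3}
If $w\in S_p^*$, then $\|wMf\|_{p,\infty}\lesssim\|wf\|_{p,1}$.
\end{theorem}

\begin{proof}
Take $y_l(Q)=|Z_l\cap Q|$. Since $\beta=1$, Lemma~\ref{lem:level} gives
\[
\Psi\lesssim\sup_{l,i}\ \sup_{R\in\mathcal R_{l,i}}2^{-i\theta}\,2^{l/p'}\,w\chi_RM(\chi_{Z_l\cap R}).
\]
Apply \eqref{eq:basic} and the hypothesis with $t=2^{-l/p'}$. For $R\in\mathcal R_{l,i}$ we have $|Z_l\cap R|\le2^{i+1}|E_l\cap R|$. So, by \eqref{eq:total},
\[
\|\Psi\|_{p,\infty}^p\lesssim\sum_{l,i}2^{-i\theta p}\sum_{R\in\mathcal R_{l,i}}|Z_l\cap R|\lesssim|E|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:suff4}
If $\alpha>0$ and $w\in T_{p,q}^s$ for some $s<\infty$, then $\|wM_\alpha f\|_{q,p}\lesssim\|wf\|_{p,1}$.
\end{theorem}

\begin{proof}
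Take $y_l(Q)=A2^{-l}\psi(Q)$, and put $\xi:=q/p>1$. Then
\[
|Q|^{-\beta}\,2^{l/p'}y_l(Q)=A^{1/p'}\,y_l(Q)^{1/p}\,|Q|^{-1/q}/m_Q.
\]
Since $e_l(Q)^{\theta p}y_l(Q)=e_l(Q)^{\theta p-1}|E_l\cap Q|$, Lemma~\ref{lem:level} gives
\begin{equation}\label{eq:pieces}
\Psi^p\lesssim\sum_{l,i}2^{-i(\theta p-1)}\sum_{R\in\mathcal R_{l,i}}\sum_{k\ge0}h_{l,i,R,k},
\end{equation}
where
\[
h_{l,i,R,k}:=\sum_Q|E_l\cap Q|\,|Q|^{-1/\xi}\Big(\frac w{m_Q}\Big)^p\chi_Q
\]
and $Q$ runs over the cubes of $\Q_{l,i}$ in the $k$th generation of $\D(R)$.

Fix one such function $h$, and put
\[
X:=|E_l\cap R|,\qquad Y:=2^{-nk\gamma}X,\qquad V:=2^{-nk}|R|,\qquad\lambda_0:=YV^{-1/\xi},
\]
with $\gamma$ as in Lemma~\ref{lem:tail}. The cubes in the definition of $h$ are disjoint and have volume $V$, and $\sum_Q|E_l\cap Q|\le X$. By \eqref{eq:decay}, each of them satisfies
\[
|E_l\cap Q|\le2^{-i}y_l(Q)\lesssim2^{-nk\gamma}\,2^{-i}y_l(R)\le2Y.
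\]
By Lemmas~\ref{lem:tail} and~\ref{lem:gehring}(b), there is $\xi_1>\xi$ with $\avg{w^{p\xi_1}}_Q\lesssim m_Q^{p\xi_1}$. So, for $b=1$ and for $b=\xi_1$,
\[
\int h^b\lesssim V^{1-b/\xi}\sum_Q|E_l\cap Q|^b\lesssim\frac{XV}Y\,\lambda_0^b.
\]
Use Chebyshev's inequality with $b=1$ for $\lambda\le\lambda_0$, and with $b=\xi_1$ for $\lambda>\lambda_0$. This gives
\[
\|h\|_{\xi,1}=\int_0^\infty d_h(\lambda)^{1/\xi}\,d\lambda\lesssim\lambda_0\Big(\frac{XV}Y\Big)^{1/\xi}=2^{-nk\gamma/\xi'}|E_l\cap R|.
\]
The space $L^{\xi,1}$ is normable, so we may sum in \eqref{eq:pieces}. By \eqref{eq:total}, we obtain $\|\Psi\|_{q,p}^p\approx\|\Psi^p\|_{\xi,1}\lesssim|E|$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorems~\ref{thm:M}, \ref{thm:frac} and~\ref{thm:geometric}]
By Theorem~\ref{thm:nec1}, inequality \eqref{eq:main} implies $r\le s$ and \eqref{eq:W}. We treat the corresponding parts of Theorems~\ref{thm:M} and~\ref{thm:frac} together.

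(i) Sufficiency is Lemma~\ref{lem:Apq}. Conversely, suppose that \eqref{eq:main} holds. Then $u$ is subcritical by Theorem~\ref{thm:nec1}(a) and Lemma~\ref{lem:tail}, and $\sigma$ is subcritical by Theorem~\ref{thm:nec2}. Lemma~\ref{lem:gehring}(b) gives $\avg u_Q\lesssim u_Q$ and $\avg\sigma_Q\lesssim\sigma_Q$, so $w\in A_{p,q}$.

(iii) Sufficiency follows from Theorem~\ref{thm:suff1}. If \eqref{eq:main} holds with any $r>1$, then $\avg\sigma_Q\lesssim\sigma_Q$ by Theorem~\ref{thm:nec2}(a) and Lemma~\ref{lem:gehring}(b). So $w\in A_{p,q}^*$.

(ii) Consider the following statements.
\begin{enumerate}[label=(\arabic*)]
\item Inequality \eqref{eq:main} holds with $s=\infty$ and some $r>q$.
\item $w\in A_{p,q}^*$ and $u$ is almost subcritical.
\item Inequality \eqref{eq:main} holds with $r=s=\infty$.
\item $w\in A_{p,q}^\sharp$.
\end{enumerate}
The preceding paragraph and Theorem~\ref{thm:nec1}(d) give $(1)\Rightarrow(2)$. Theorem~\ref{thm:suff1} gives $(2)\Rightarrow(3)$, and (3) implies \eqref{eq:main} with $s=\infty$ for every $r$. Lemma~\ref{lem:sharp} gives $(4)\Rightarrow(2)$.

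Finally, assume (3). By Theorem~\ref{thm:nec1}(b) and monotone convergence, $\|h_\F\|_{q,\infty}\lesssim1$ for every sequence $\F=(Q_k)$ as in the definition of $A_{p,q}^\sharp$. Since $w\in A_{p,q}^*$, we also have $|Q|^{-\beta}\|w^{-1}\chi_Q\|_{p'}\lesssim|Q|^{-1/q}/m_Q$. Hence (4) holds. The four statements are therefore equivalent, which proves (ii) and Theorem~\ref{thm:geometric}.

(iv) Necessity is Theorem~\ref{thm:nec1}(a). Since $L^{p,r}\subseteq L^{p,1}$, sufficiency follows from Theorems~\ref{thm:suff2} and~\ref{thm:suff3}.

(v) If $w\in T_{p,q}$, then Theorem~\ref{thm:suff4} gives \eqref{eq:main} for all $r\le1$ and $s\ge p$. Conversely, if \eqref{eq:main} holds with $s<\infty$, then $w\in T_{p,q}^s$. By Theorem~\ref{thm:suff4}, $\M$ maps $L^{p,1}$ to $L^{q,p}\subseteq L^q$. A second application of Theorem~\ref{thm:nec1}(a) gives $w\in T_{p,q}$.
\end{proof}

\section{Examples}\label{sec:ex}

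\begin{example}
The weight $w(x)=|x|^{-n/q}$ lies in $A_{p,q}^*\setminus A_{p,q}$; see \cite[Section~3]{WZ}. There is $L=L(n)$ such that $a_u(Q,L)=0$ whenever $\operatorname{dist}(Q,0)\ge\ell(Q)$. Only boundedly many disjoint cubes of a common size are closer to the origin than this. So $w\in A_{p,q}^\sharp$ by Theorem~\ref{thm:geometric}.
\end{example}

\begin{example}\label{ex:sin}
Let $w(x)=|\sin x_1|^{-1/q}$. To check that $w\in A_{p,q}^*$ we may take $n=1$. On an interval of length at most $1$, the weight is comparable to a translate of $|t|^{-1/q}$. On a longer interval $I$, we have $w^{-1}\le1$ and $\|u\chi_I\|_{1,\infty}\lesssim|I|$.

If the center of $Q$ lies on one of the hyperplanes $x_1\in\pi\mathbb Z$, then $u_Q\approx\max(1,1/\ell(Q))$, and $a_u(Q,t)\ge c>0$ for all $t\ge1$. So $w\notin A_{p,q}^\sharp$. On the other hand, $\sigma$ is subcritical. By Lemma~\ref{lem:gehring}(b), $w$ satisfies \eqref{eq:WZ} with $s=\infty$ for every $r\ge1$. Thus \eqref{eq:WZ} is not sufficient when $r>q$ and $s=\infty$.

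The same weight shows that the domain $L^{p,q}$ is optimal. Let $X$ be a rearrangement-invariant quasi-Banach function space with $\M:X\to L^{q,\infty}$ bounded, and let $g\in X$. Choose disjoint cubes $Q_k$, $k\in\mathbb Z$, with $|Q_k|=2^k$ and centers on these hyperplanes. Put $g_K:=\sum_{|k|\le K}g^*(2^{k+1})\chi_{Q_k}$. Then $g_K^*\le g^*$, and $\M g_K\ge\frac12g^*(2^{k+1})|Q_k|^{\alpha/n}w/m_{Q_k}$ on $Q_k$. For all sufficiently large $\lambda$, it follows that
\[
\sum_{|k|\le K}g^*(2^{k+1})^q\,2^{kq/p}\lesssim\lambda^q|\{\M g_K>\lambda\}|\lesssim\|g\|_X^q.
\]
Letting $K\to\infty$ gives $\|g\|_{p,q}\lesssim\|g\|_X$.
\end{example}

\begin{example}
Let $w(x)=|x|^{n/p'}$. Separating the cubes of diameter at most $|x|/2$ from the others, we get
\[
w(x)M_\alpha f(x)\lesssim M_\alpha(wf)(x)+|x|^{-n/q}\|f\|_1.
\]
Since $w^{-1}\in L^{p',\infty}$, we have $\|f\|_1\lesssim\|wf\|_{p,1}$. So \eqref{eq:main} holds with $r=1$ and $s=\infty$. Hence $w\in T_{p,q}^*$, and $w\in S_p^*$ if $\alpha=0$. However, $w\notin A_{p,q}^*$ because $\sigma$ is not locally integrable, and $w\notin T_{p,q}$ because $w\Phi_Q\approx|x|^{-n/q}$ at infinity.
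\end{example}

\begin{example}\label{ex:onevar}
Let $n\ge2$ and $w(x)=w_0(x_1)$, where $w_0$ satisfies \eqref{eq:W} on $\mathbb R$. Then $w$ satisfies \eqref{eq:W} on $\rn$. The one-dimensional case of \eqref{eq:mono} gives $\psi(Q)\lesssim2^{-k(n-1)}\psi(2^kQ)$. Therefore
\[
\|w\Phi_Q\|_{q,\infty}\lesssim\sum_{k\ge0}|2^kQ|^{-\beta}\|w\chi_{2^kQ}\|_{q,\infty}\lesssim\sum_{k\ge0}\psi(2^kQ)^{-1/p'}\lesssim\psi(Q)^{-1/p'},
\]
so $w\in T_{p,q}^*$. If also $\avg u_Q\lesssim u_Q$, the same computation in $L^q$ gives $w\in T_{p,q}$. In particular, $|x_1|^{1/p'}\in T_{p,q}\setminus A_{p,q}^*$.
\end{example}

\begin{example}
In Theorem~\ref{thm:M}(iv), the class $S_p^*$ cannot be replaced by condition \eqref{eq:W}. For $n\ge2$, it cannot be replaced by the tail condition $T_{p,p}^*$ either. Let $q=p$ and
\[
w_0(t):=|t|^{1/p'}\,|\sin(\pi\log_2|t|)|^{-1/p},\qquad w(x):=w_0(x_1).
\]
Since $w_0$ is even and $w_0(2t)=2^{1/p'}w_0(t)$, it suffices to check \eqref{eq:W} on intervals in $[1,4]$ and on intervals in $[-1,1]$ of length at least $1/4$. On $[1,4]$ we have $w_0\approx\operatorname{dist}(\cdot,\{1,2,4\})^{-1/p}$, which satisfies \eqref{eq:W} there. On $[-1,1]$ we have $w_0^{-1}\le|t|^{-1/p'}$ and $\|w_0\chi_{[-1,1]}\|_{p,\infty}^p\lesssim\sum_{k\ge1}2^{-kp}$. Thus $w$ satisfies \eqref{eq:W}. By Example~\ref{ex:onevar}, $w\in T_{p,p}^*$ if $n\ge2$.

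Now let $E:=(0,2^{-N})\times(0,1)^{n-1}$ and $f:=\chi_E/w$. We have $\int_0^{2^{-N}}w_0^{-1}=c\,2^{-N/p}$. If $x\in(0,1)^n$ and $2^{-k}<x_1<2^{1-k}$ with $1\le k\le N$, then
\[
w(x)Mf(x)\gtrsim w_0(x_1)\frac{2^{-N/p}}{x_1}\gtrsim2^{-N/p}(x_1-2^{-k})^{-1/p}.
\]
So $wMf\gtrsim1$ on $N$ disjoint translates of $E$. Hence $\|wMf\|_{p,\infty}\gtrsim N^{1/p}\|wf\|_{p,1}$, and $w\notin S_p^*$ by Theorem~\ref{thm:suff3}.
\end{example}

\end{document}
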